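\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Rr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wt}{\widetilde}

\title[Positive curvature on 7-spheres without gluing]{Positive sectional curvature on all smooth 7-spheres without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 57R55, 53C21}
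\keywords{Homotopy sphere, exotic seven-sphere, positive sectional curvature, Cheeger deformation, Riemannian submersion}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of He, Liu and Yau that every smooth homotopy seven-sphere has a metric of strictly positive sectional curvature. On a closed manifold with an \(S^3\)-action, a Cheeger deformation with variable parameter reduces the problem to one inequality, imposed only on planes that contain a vector orthogonal to the orbit. We verify this inequality for a quotient of a connection metric over a convex hypersurface of revolution. The metric is globally smooth at every stage, so no gluing theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

Whether a manifold homeomorphic to a sphere can be positively curved depends, a priori, on its smooth structure. The first dimension in which spheres are known to have several smooth structures is seven, where Milnor discovered exotic examples~\cite{Milnor}. By work of Kervaire and Milnor~\cite{KM}, the oriented diffeomorphism classes of homotopy seven-spheres form a group
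\[
 \Theta_7\cong\mathbb Z/28\mathbb Z .
\]
None of the exotic classes has a strictly pointwise \(1/4\)-pinched metric, by the sphere theorem of Brendle and Schoen~\cite{BS}.

Nonnegative curvature was found on one exotic seven-sphere by Gromoll and Meyer~\cite{GM}, on the Milnor spheres by Grove and Ziller~\cite{GZ}, and on all of them by Goette, Kerin and Shankar~\cite{GKS}. Positively curved metrics on the Gromoll--Meyer sphere were proposed in~\cite{PW,Ouyang,GFL}.

He, Liu and Yau~\cite{HLY} obtained positive curvature in all 28 classes by working on two disks. On the first disk they estimate the full curvature tensor of a connection metric with variable fibre radius. On the second they construct two warping functions with prescribed boundary data. They then compare second fundamental forms and smooth the corner with the gluing theorem of Reiser and Wraith~\cite{RW}. The method was extended to other homotopy spheres by Deng, Hu and Zhang~\cite{DHZ}, Galaz-Garc\'ia~\cite{GG}, and Chen, Deng and Ni~\cite{CDN}, among others, and to strongly positive curvature by Liu, Liu and Yau~\cite{LLY}. To our knowledge, all existing proofs that cover the 28 classes follow this two-disk scheme.

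\subsection{Main results}
We give a new proof of the following result.

\begin{theorem}[He--Liu--Yau]\label{thm:main}
For every smooth homotopy seven-sphere \(\Sigma\) there are a smooth Riemannian metric on \(\Sigma\) and a constant \(c_\Sigma>0\) such that every tangent two-plane has sectional curvature at least \(c_\Sigma\).
\end{theorem}

Let the group \(S^3\) of unit quaternions act isometrically on a Riemannian manifold \((M,g)\). For \(a\in\Imag\Hh\), let \(a_M\) be the corresponding action field. Define \(\mu:TM\to\Imag\Hh\) by
\[
 \langle\mu(X),a\rangle=g(X,a_M),
\]
so that \(\mu(X)=0\) exactly when \(X\) is orthogonal to the orbit. A pair \(X,Y\) of tangent vectors at a point is \emph{admissible} if it is linearly independent and \(\mu(X)=0\). For an admissible pair and a smooth invariant function \(\psi\), put
\begin{equation}\label{eq:Q}
 \cQ_\psi(X,Y)=\cK_g(X,Y)+\Hess\psi(X,X)\,|\mu(Y)|^2,
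\end{equation}
where \(\cK_g(X,Y)=g(R(X,Y)Y,X)\) is the unnormalized sectional curvature. We write \(\cQ_\psi>0\) if \eqref{eq:Q} is positive on every admissible pair.

Proposition~\ref{prop:criterion} shows that a closed manifold with \(\cQ_\psi>0\) has a metric of positive sectional curvature. We apply it to the models \(\Sigma_n\) of Dur\'an, P\"uttmann and Rigas~\cite{DPR}, which exhaust \(\Theta_7\).

\begin{theorem}[Initial metrics]\label{thm:initial}
For every \(n\in\mathbb Z\), the manifold \(\Sigma_n\) has a smooth metric, an isometric \(S^3\)-action and a smooth invariant function \(\psi\) for which \(\cQ_\psi>0\).
\end{theorem}

\subsection{The construction}
Section~\ref{sec:models} recalls that \(\Sigma_n\) is a quotient of a principal \(S^3\)-bundle over \(S^7\), and chooses a connection that is a product outside a small southern cap. Section~\ref{sec:criterion} proves the curvature criterion.

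In Section~\ref{sec:initial} we realize the base as a convex hypersurface of revolution. Its southern half is a round hemisphere, and its northern half closes up slowly. A connection metric with fibres of constant radius induces the initial metric on \(\Sigma_n\). The function \(\psi\) is a multiple \(\Lambda z\) of the height.

In the south, the height is strictly convex in the directions that matter. Hence \(\cQ_{\Lambda z}>0\) there for large \(\Lambda\), by compactness (Section~\ref{sec:south}). In particular, we never compute a mixed curvature of the connection metric or a derivative of the curvature form. In the north the Hessian of the height has the wrong sign. However, it is a small multiple of the second fundamental form of the base, and the Gauss equation absorbs it (Section~\ref{sec:north}).

Several ideas come from~\cite{HLY}: the use of the models \(\Sigma_n\), the choice of a connection that is flat off a southern cap, the use of a height function to vary the size of \(S^3\), and a long northern region in which a bound on the action fields controls the unfavourable Hessian. The deformation in Section~\ref{sec:criterion} is that of Cheeger~\cite{Cheeger} with a parameter depending on the point; the northern metric of~\cite{HLY} is also of this type. For constant \(\psi\), Proposition~\ref{prop:criterion} is a familiar property of Cheeger deformations, compare~\cite{Ziller,PW2}. Connection metrics on these bundles, and vectors horizontal for both of their projections, already appear in~\cite[Section~4]{DPR}; see also~\cite{CS} for Ricci curvature. What is new here is the Hessian term in the criterion, its application after the twisted metric has been fixed, and the convex base. Together they replace both disk constructions and the gluing.

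\subsection{Conventions and notation}
Our sign convention gives the unit sphere curvature one. The Lie algebra \(\Imag\Hh\) has its Euclidean inner product, and \(h_{S^3}\) is the associated bi-invariant metric of curvature one. Besides the Gauss equation, we use two classical sets of formulas.

First, let \(\varpi:(E,G)\to(M,g)\) be a Riemannian submersion, and denote horizontal lifts by a tilde. By O'Neill~\cite{ON},
\begin{align}
 \cK_g(X,Y)&=\cK_G(\wt X,\wt Y)+\tfrac34\bigl|[\wt X,\wt Y]^{\mathrm{vert}}\bigr|^2,\label{eq:ONeill}\\
 \Hess\psi(X,X)&=\Hess(\psi\circ\varpi)(\wt X,\wt X).\label{eq:hessian}
\end{align}
The second identity holds because the horizontal part of \(\nabla_{\wt X}\wt X\) is the lift of \(\nabla_XX\).

Second, let \(r\) be a positive function on \((M,g)\). By Bishop and O'Neill~\cite[Section~7]{BO}, the warped product metric \(g+r^2h_{S^3}\) on \(M\times S^3\) satisfies
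\begin{equation}\label{eq:warped}
\begin{split}
 \cK\bigl((X,U),(Y,V)\bigr)={}&\cK_g(X,Y)+r^2(1-|dr|^2)\,|U\wedge V|^2\\
 &-r\bigl(\Hess r(X,X)|V|^2-2\Hess r(X,Y)\langle U,V\rangle\\
 &\hspace{12mm}+\Hess r(Y,Y)|U|^2\bigr),
\end{split}
\end{equation}
where \(U\) and \(V\) are measured in \(h_{S^3}\).

The quantity \eqref{eq:Q} is homogeneous of degree two in each of \(X\) and \(Y\). It does not change when a multiple of \(X\) is added to \(Y\), because \(\mu(X)=0\). To prove \(\cQ_\psi>0\), we may therefore assume that \(X,Y\) are orthonormal, or that they are orthogonal for any other inner product.

\section{The quaternionic models}\label{sec:models}

This section states the topological input and chooses the connection.

\subsection{The principal bundle and its two actions}
Write \(\Hh^2=\Rr\oplus\mathcal V\), where \(\Rr\) is the real part of the first coordinate and \(\mathcal V=\Imag\Hh\oplus\Hh\). A point is written \(y=(z,x)\), and \(z\) is its \emph{height}. The group \(S^3\) acts orthogonally by conjugating both quaternionic coordinates:
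\[
 q\cdot(z,x)=(z,qx\bar q).
\]
This action fixes the poles \(o_N=(1,0)\) and \(o_S=(-1,0)\) of the unit sphere \(S^7\). For \(n\in\mathbb Z\), let \(\rho_n:S^7\to S^7\) be the power map
\[
 \rho_n(\cos\theta,\,x\sin\theta)=(\cos n\theta,\,x\sin n\theta),\qquad |x|=1.
\]
Regarding elements of \(\Hh^2\) as columns, set
\[
 P_n=\bigl\{(y,v)\in S^7\times S^7:\ \overline{\rho_n(y)}^{\,\mathrm t}v=0\bigr\},\qquad \pi(y,v)=y .
\]

\begin{theorem}[{Dur\'an--P\"uttmann--Rigas \cite[Theorem~1 and Section~2]{DPR}}]\label{thm:DPR}
The map \(\pi:P_n\to S^7\) is a smooth principal \(S^3\)-bundle with right action \((y,v)h=(y,vh)\). The \emph{star action}
\[
 q\star(y,v)=(q\cdot y,\,qv)
\]
is smooth and free, and it commutes with the right action. Its orbit space \(\Sigma_n\) is a homotopy sphere representing \(n\bmod 28\) in \(\Theta_7\).
\end{theorem}

Fix \(n\) from now on. Let \(p_0=(o_N,v_0)\in P_n\), where \(v_0\) is the second standard basis vector of \(\Hh^2\). Then
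\begin{equation}\label{eq:p0}
 q\star p_0=p_0q\qquad(q\in S^3).
\end{equation}

\subsection{An invariant connection}
Put \(\mathcal U=\{z>-3/4\}\subset S^7\).

\begin{lemma}[The connection]\label{lem:connection}
There are a star-invariant principal connection \(\omega\) on \(P_n\) and a trivialization \(\pi^{-1}(\mathcal U)\cong\mathcal U\times S^3\) in which
\[
 (y,u)h=(y,uh),\qquad q\star(y,u)=(q\cdot y,qu),\qquad\omega=u^{-1}du.
\]
\end{lemma}
\begin{proof}
Averaging any principal connection over the star action gives an invariant one, \(\omega_0\). For \(y\ne o_S\), let \(s(y)\) be the \(\omega_0\)-parallel transport of \(p_0\) along the minimizing geodesic from \(o_N\) to \(y\). This defines a smooth section over \(S^7\setminus\{o_S\}\). Both actions preserve horizontal curves, so \eqref{eq:p0} gives
\[
 q\star s(y)=s(q\cdot y)\,q.
\]
In the trivialization \((y,u)\mapsto s(y)u\), the two actions therefore have the stated form, and \(u^{-1}du\) is a star-invariant connection. Choose a smooth function \(\chi(z)\) that vanishes near \(-1\) and equals one for \(z\ge-3/4\). Then \(\omega=\chi\,u^{-1}du+(1-\chi)\,\omega_0\) is as required.
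\end{proof}

\section{A curvature criterion for \texorpdfstring{\(S^3\)}{S3}-manifolds}\label{sec:criterion}

The next proposition turns the inequality \(\cQ_\psi>0\) into positive curvature. The action need not be free.

\begin{proposition}[Curvature criterion]\label{prop:criterion}
Let \(S^3\) act isometrically on a closed Riemannian manifold \((M,g)\), and let \(\psi\) be a smooth invariant function with \(\cQ_\psi>0\). Then \(M\) has a smooth metric of strictly positive sectional curvature.
\end{proposition}

We will use the following observation here and in Section~\ref{sec:south}.

\begin{lemma}\label{lem:compact}
Let \(f\) and \(w\ge0\) be continuous functions on a compact space, with \(f>0\) wherever \(w=0\). Then \(f+Tw>0\) for all sufficiently large \(T\).
\end{lemma}
\begin{proof}
On the compact set \(\{f\le0\}\), the function \(f\) is bounded and \(w\) is bounded below by a positive constant.
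\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
For \(t>-2\min\psi\), set
\[
 r=(t+2\psi)^{-1/2},
\]
and give \(M\times S^3\) the metric \(g+r^2h_{S^3}\). The action \(q(m,u)=(qm,qu)\) is free and isometric. The map \((m,u)\mapsto u^{-1}m\) identifies its orbit space with \(M\). We show that the quotient metric is positively curved for large \(t\).

Every orbit contains a point \((m,1)\). There the vertical vectors are \((a_M,a)\) with \(a\in\Imag\Hh\), so the horizontal vectors are
\[
 \widehat X=\bigl(X,\,-r^{-2}\mu(X)\bigr),\qquad X\in T_mM.
\]
By \eqref{eq:ONeill}, it suffices to prove \(\cK(\widehat X,\widehat Y)>0\) for all \(g\)-orthonormal pairs \(X,Y\). These pairs form a compact space that does not depend on \(t\).

For a symmetric bilinear form \(S\) on \(T_mM\), abbreviate
\[
 S[X,Y]=S(X,X)|\mu(Y)|^2-2S(X,Y)\langle\mu(X),\mu(Y)\rangle+S(Y,Y)|\mu(X)|^2 ,
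\]
and put
\[
 f=\cK_g(X,Y)+(\Hess\psi)[X,Y],\qquad w=|\mu(X)\wedge\mu(Y)|^2 .
\]
Substituting \(\widehat X,\widehat Y\) into \eqref{eq:warped} gives
\[
 \cK(\widehat X,\widehat Y)=\cK_g(X,Y)+r^{-6}(1-|dr|^2)\,w-r^{-3}(\Hess r)[X,Y].
\]
Since \(dr=-r^3d\psi\) and \(\Hess r=-r^3\Hess\psi+3r^5d\psi\otimes d\psi\), this becomes
\begin{equation}\label{eq:deformed}
 \cK(\widehat X,\widehat Y)=f+\bigl(r^{-6}-|d\psi|^2\bigr)w-3r^2(d\psi\otimes d\psi)[X,Y].
\end{equation}

The functions \(f\) and \(w\) do not depend on \(t\). They are also unchanged when the pair \(X,Y\) is rotated in its plane. Indeed, if \(\mu_1,\mu_2,\mu_3\) are the components of \(\mu\), then \(S[X,Y]=\sum_iS(Z_i,Z_i)\), where \(Z_i=\mu_i(Y)X-\mu_i(X)Y\) depends only on \(X\wedge Y\).

If \(w=0\), then \(\mu\) has a kernel on the plane, and after a rotation \(\mu(X)=0\). In that case \(f=\cQ_\psi(X,Y)>0\). Lemma~\ref{lem:compact} and compactness give constants \(T,c>0\) with \(f+Tw\ge c\) on all orthonormal pairs.

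As \(t\to\infty\), the function \(r\) tends to zero uniformly. For large \(t\), the coefficient of \(w\) in \eqref{eq:deformed} is thus at least \(T\), and the last term has absolute value at most \(c/2\). Hence \(\cK(\widehat X,\widehat Y)\ge c/2\).
\end{proof}

\section{The initial metrics}\label{sec:initial}

We define metrics on \(\Sigma_n\) that depend on two positive parameters \(\delta\) and \(\eps\). The parameters are chosen in the next two sections.

\subsection{The base}
For each \(\delta>0\), fix a smooth function \(\phi:\Rr\to\Rr\) such that
\begin{equation}\label{eq:phi}
 \phi(z)=1-z^2\ \text{ for }z\le0,\qquad \phi''<0,\qquad \phi'>-\delta .
\end{equation}
To obtain one, let \(-\phi''\) be a smooth positive function that equals \(2\) on \((-\infty,0]\) and has integral less than \(\delta\) over \([0,\infty)\). Note that \(\phi\le\phi(0)=1\). Put
\[
 F(z,x)=|x|^2-\phi(z),\qquad B=F^{-1}(0)\subset\Rr\oplus\mathcal V .
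\]
The function \(F\) has positive definite Hessian and attains its minimum \(-1\) at the origin. Thus \(B\) is a closed convex hypersurface that meets each ray from the origin once and transversally. It is \(S^3\)-invariant, and \(|x|\le1\) on it. Let \(g_B\) be its induced metric.

Radial projection \(B\to S^7\) is an equivariant diffeomorphism. It is the identity on \(\{z\le0\}\) and preserves the sign of \(z\). We use it to regard \(P_n\) as a bundle over \(B\), and from now on \(z\) denotes the height on \(B\). The set \(\mathcal U\) is still \(\{z>-3/4\}\). The region \(\{z\le0\}\) is the unit round hemisphere for every \(\delta\).

\subsection{The metric and its quotient}
With \(\omega\) as in Lemma~\ref{lem:connection}, give \(P_n\) the connection metric
\[
 G=\pi^*g_B+\eps^2\langle\omega,\omega\rangle .
\]
Both actions preserve \(G\), and \(\pi\) is a Riemannian submersion with horizontal space \(\ker\omega\). Let \(g\) be the quotient metric on \(\Sigma_n\). The right action descends to the isometric action \(q\cdot[p]=[p\bar q]\) on \(\Sigma_n\). The function \(z\circ\pi\) descends to an invariant function, again denoted by \(z\). We write \(\mu,\cQ\) for the quantities defined on \(\Sigma_n\), and \(\mu^B,\cQ^B\) for those defined on \(B\).

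For \(Y\in T_{[p]}\Sigma_n\), let \(\wt Y\in T_pP_n\) be its lift orthogonal to the star orbit, and put \(\overline Y=d\pi(\wt Y)\). The action field of \(a\) on \(\Sigma_n\) is the projection of a \(\pi\)-vertical field on which \(\omega\) equals \(-a\). Therefore
\begin{equation}\label{eq:mu}
 \mu(Y)=-\eps^2\omega(\wt Y).
\end{equation}
If \(\mu(X)=0\), then \(\wt X\) is horizontal for both submersions. Applying \eqref{eq:hessian} to each of them gives
\begin{equation}\label{eq:transfer}
 |X|=|\overline X|,\qquad \Hess_g z(X,X)=\Hess_{g_B}z(\overline X,\overline X).
\end{equation}

\section{The southern cap}\label{sec:south}

The southern cap contains the whole support of the curvature of \(\omega\). It determines \(\eps\) and \(\Lambda\).

\begin{proposition}[Southern cap]\label{prop:south}
There are \(\eps,\Lambda>0\) such that, for every \(\delta>0\), we have \(\cQ_{\Lambda z}>0\) on \(\{z\le-1/2\}\subset\Sigma_n\).
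\end{proposition}
\begin{proof}
On \(\{z<0\}\), the metric \(g\), the action and the function \(z\) do not depend on \(\delta\). Let \(\Omega\) be the curvature form of \(\omega\). Choose \(\eps>0\) so that \(\eps|\Omega(E,E')|\le1\) whenever \(E,E'\in\ker\omega\) project to an orthonormal pair tangent to the round southern hemisphere.

The orthonormal admissible pairs \(X,Y\) over \(\{z\le-1/2\}\) form a compact space. On the round sphere the Hessian of \(z\) is \(-z\) times the metric. Hence \eqref{eq:transfer} gives
\[
 \cQ_{\Lambda z}(X,Y)=\cK_g(X,Y)+\Lambda w,\qquad w=-z\,|\mu(Y)|^2\ge0 .
\]

Suppose that \(w=0\). Then \(\mu(X)=\mu(Y)=0\). By \eqref{eq:mu}, the orthonormal vectors \(\wt X,\wt Y\) both lie in \(\ker\omega\). Apply \eqref{eq:ONeill} first to \(P_n\to\Sigma_n\) and then to \(\pi\):
\[
 \cK_g(X,Y)\ge\cK_G(\wt X,\wt Y)=1-\tfrac34\eps^2|\Omega(\wt X,\wt Y)|^2\ge\tfrac14 .
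\]
Lemma~\ref{lem:compact}, with \(f=\cK_g\), now provides \(\Lambda\).
\end{proof}

\section{The northern region and the main theorem}\label{sec:north}

It remains to choose \(\delta\) for the value of \(\Lambda\) just obtained.

\begin{proposition}[Northern region]\label{prop:north}
If \(\eps,\Lambda,\delta>0\) and \(2\Lambda\delta<1\), then \(\cQ_{\Lambda z}>0\) on \(\{z>-3/4\}\subset\Sigma_n\).
\end{proposition}

We prove the inequality on the base and then pass to the quotient.

\subsection{The inequality on the base}

\begin{lemma}\label{lem:base}
If \(\Lambda,\delta>0\) and \(2\Lambda\delta<1\), then \(\cQ^B_{\Lambda z}>0\) on all of \(B\).
\end{lemma}
\begin{proof}
Let \(H=2|dx|^2-\phi''dz^2\) be the Euclidean Hessian of \(F\), and put \(N=|\nabla F|\). The second fundamental form of \(B\) is \(H/N\). A geodesic of \(B\) with velocity \(X\) has Euclidean acceleration \(-N^{-2}H(X,X)\nabla F\), and \(\partial_zF=-\phi'\). Thus
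\[
 \Hess_{g_B}z(X,X)=N^{-2}\phi'\,H(X,X).
\]
Let \(X,Y\) be an admissible pair. Since \(H\) is positive definite, we may assume that \(H(X,Y)=0\). The Gauss equation then gives \(\cK_{g_B}(X,Y)=N^{-2}H(X,X)H(Y,Y)\), so
\begin{equation}\label{eq:factor}
 \cQ^B_{\Lambda z}(X,Y)=N^{-2}H(X,X)\Bigl(H(Y,Y)+\Lambda\phi'\,|\mu^B(Y)|^2\Bigr).
\end{equation}
The action field \(a_B\) at \((z,x)\) is \((0,ax-xa)\), of length at most \(2|a||x|\le2|a|\). Consequently
\[
 |\mu^B(Y)|^2\le4|dx(Y)|^2\le2H(Y,Y).
\]
As \(\phi'>-\delta\), the last factor in \eqref{eq:factor} is at least \((1-2\Lambda\delta)H(Y,Y)>0\).
\end{proof}

\subsection{Passage to the quotient}

\begin{proof}[Proof of Proposition~\ref{prop:north}]
By Lemma~\ref{lem:connection}, the metric \(G\) over \(\mathcal U\) is the Riemannian product \(g_B+\eps^2h_{S^3}\), and each star orbit contains a point \((y,1)\). At this point \(\wt Y=(\overline Y,\omega(\wt Y))\), and the star orbit has tangent vectors \((a_B,a)\). Orthogonality to these vectors says that \(\mu^B(\overline Y)+\eps^2\omega(\wt Y)=0\). Hence \(\overline Y\) determines \(\wt Y\), and \eqref{eq:mu} gives
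\[
 \mu(Y)=\mu^B(\overline Y).
\]
So if \(X,Y\) is an admissible pair on \(\Sigma_n\), then \(\overline X,\overline Y\) is an admissible pair on \(B\). Moreover \(\wt X=(\overline X,0)\), and \eqref{eq:ONeill} gives
\[
 \cK_g(X,Y)\ge\cK_G(\wt X,\wt Y)=\cK_{g_B}(\overline X,\overline Y).
\]
Together with \eqref{eq:transfer} and Lemma~\ref{lem:base}, this shows that
\[
 \cQ_{\Lambda z}(X,Y)\ge\cQ^B_{\Lambda z}(\overline X,\overline Y)>0. \qedhere
\]
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
Choose \(\omega\) by Lemma~\ref{lem:connection}, then \(\eps\) and \(\Lambda\) by Proposition~\ref{prop:south}, and finally \(\delta=1/(4\Lambda)\). The regions in Propositions~\ref{prop:south} and~\ref{prop:north} cover \(\Sigma_n\). Hence the metric \(g\) and the function \(\psi=\Lambda z\) satisfy \(\cQ_\psi>0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
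By Theorem~\ref{thm:DPR}, the sphere \(\Sigma\) is diffeomorphic to some \(\Sigma_n\). Theorem~\ref{thm:initial} and Proposition~\ref{prop:criterion} give it a smooth metric of strictly positive sectional curvature. The two-planes tangent to \(\Sigma\) form a compact space, so we may take \(c_\Sigma\) to be the minimum of the curvature.
\end{proof}

\begin{remark}[Other dimensions]
Let \(\mathcal V\) be any orthogonal representation of \(S^3\) of dimension at least three. Consider a principal \(S^3\)-bundle over the unit sphere of \(\Rr\oplus\mathcal V\), with a commuting free action \(\star\) that covers the linear one, as in~\cite{Speranca}. For \(p\) over \(o_N\), the equation \(q\star p=p\,\alpha(q)\) defines an injective endomorphism \(\alpha\) of \(S^3\). It is an inner automorphism, so some point of this fibre satisfies \eqref{eq:p0}. If \(|a_{\mathcal V}(x)|\le C|a||x|\), the proof above applies with \(2\Lambda\delta<1\) replaced by \(C^2\Lambda\delta<2\). Thus the star quotient has positive sectional curvature. This recovers the general theorem of~\cite[Proposition~5.1]{DHZ} and~\cite[Remark~4.4]{GG}.
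\end{remark}

\end{document}
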